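\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Lipschitz free boundaries and the Whalley--Wilmott band in option hedging with transaction costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the degenerate free boundary problem of Hodges--Neuberger and Davis--Panas--Zariphopoulou for hedging a European option under proportional transaction costs. One stock is traded, and its dynamics may depend on any number of diffusion factors. We prove that the no-trade region is a band between two locally Lipschitz graphs, that these graphs need not be $C^1$, and that reflection at them is the unique optimal hedge. We also prove that, as the fee $\ka$ tends to zero, the exact free boundaries are given by the Whalley--Wilmott formula. Where the frictionless hedge has nonzero gradient, the error is $O(\ka^\nu)$ for every $\nu<2/3$.

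\bigskip\noindent{\bf Keywords.} free boundary problem; gradient constraint; singular control; transaction costs; option hedging

\bigskip\noindent{\bf Mathematics Subject Classification.} 35R35; 35K86; 93E20; 91G20.
\end{abstract}

\section{Introduction}

We study the free boundary problem that determines how a European option should be hedged when every trade is charged a proportional fee. The market model and its reduction to the equation below are described in the Appendix.

The unknown is a function $w(x,y,t)$. Here $t$ is the time to maturity, $y\in\R$ is the stock position, and $x\in\R^n$ consists of the log-price $x_1$ and any further factors. Put
\[
S=e^{x_1},\qquad z=yS,\qquad k_\pm=1\pm\ka,\qquad \ell(s)=s+\ka|s|,
\]
where $0<\ka\le\ka_0<1$ is the fee. The problem is
\begin{equation}\label{VI}
\begin{cases}
\max\{\cE[w],\ -w_y-k_+S,\ w_y+k_-S\}=0,& (x,t)\in\Omega:=\R^n\times(0,T],\ y\in\R,\\
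w(x,y,0)=\phi(x,z),
\end{cases}
\end{equation}
where
\[
\cE[w]=w_t-\cL w-\tfrac12|\nabla w|_a^2,\qquad
\cL=\tfrac12\sum a_{ij}(x)\partial_{ij}+\sum\mu_i(x)\partial_i .
\]
The derivatives $\nabla$ and $D^2$ are taken in $x$ at fixed $y$. We write $\ip pq=p\cdot aq$, $|p|_a^2=\ip pp$ and $\alpha=\mu_1+\frac12a_{11}$, so that $\cL S=\alpha S$. The matrix $a$ is symmetric and uniformly positive definite, and $a,\mu$ are bounded together with all their derivatives. On the Borel function $\phi$ we assume:
\begin{itemize}
\item[(A)] $\phi(x,\cdot)$ is convex and $|\phi(x,z)-\ell(-z)|\le C_0$. Almost every $x_0$ is \emph{regular}, which means that $\sup_z|\phi(x,z)-\phi(x_0,z)|\to0$ as $x\to x_0$.
\end{itemize}
There is no diffusion in $y$, the only direction in which the constraints act.

The model is due to Hodges and Neuberger \cite{HN} and Davis, Panas and Zariphopoulou \cite{DPZ}. In \cite{DPZ}, $n=1$, the coefficients are constant, the claim is a physically settled call, and the value function is shown to be a viscosity solution. The optimal hedge is described there as reflection at a buy surface and a sell surface. This description underlies the numerical literature, for example \cite{CH}, and duality provides optimal strategies in abstract form \cite{Bo}. To our knowledge, however, no regularity of the two surfaces has been proved in the presence of an option, and so the reflected hedge has not been constructed.

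Much more is known when scaling removes the degeneracy. See Davis and Norman \cite{DN} and Shreve and Soner \cite{ShS} for the infinite horizon investment problem, Dai and Yi \cite{DY} for the finite horizon, and Yi and Yang \cite{YY} for a one-dimensional reduction of the equation in \cite{DPZ}. Jeon, Kim and Oh \cite{JKO} have recently obtained Lipschitz thresholds in a stationary problem with two stocks and no option. For multidimensional singular control in one direction, Soner and Shreve \cite{SoS} treat a nondegenerate equation, and Dianetti and Ferrari \cite{DF} construct the reflection under monotonicity conditions. These results do not apply to \eqref{VI}, where even the frictionless hedge is in general not monotone in the price.

A second question concerns small fees. Whalley and Wilmott \cite{WW} formally derived a band with half-width of order $\ka^{1/3}$ around the frictionless hedge, and Kallsen and Muhle-Karbe \cite{KM} extended the formula to general dynamics. The rigorous results of Bichuch \cite{Bi}, Possama\"i and Royer \cite{PR} and Kallsen and Li \cite{KL} expand the value function or show that this band is nearly optimal. They do not locate the exact free boundaries. That has been done in one-dimensional investment problems, for instance by Jane\v cek and Shreve \cite{JS}.

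We answer both questions. Theorem \ref{main} shows that the free boundaries are locally Lipschitz graphs $y=b_\pm(x,t)$, that they need not be $C^1$, and that reflection at them is the unique optimal hedge. Theorem \ref{ww} proves the Whalley--Wilmott formula for $b_\pm$ themselves. Both theorems cover the call of \cite{DPZ} without smoothing its payoff, as well as puts and spreads, under stochastic volatility and stochastic returns. We do not treat several traded stocks, unbounded or degenerate coefficients, or cash-settled claims with unbounded payoff.

As in \cite{DY}, the derivative of $w$ in the position solves a double obstacle problem. Here there is one such problem for each $y$, and they are coupled through $\nabla w$. Convexity in $y$ orders their solutions. The main point is that, near a contact point, the coupling makes each solution a \emph{strict} sub- or supersolution of the neighbouring problems. A shift in $(x,t)$ can therefore be compensated by a shift in $y$. We localize this comparison with a quadratic barrier, as in the directional monotonicity argument for the obstacle problem \cite{PSU}.

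Section 2 constructs the solution by penalization. Section 3 treats the free boundaries and the optimal strategy, and Section 4 treats small fees. The Appendix gives the financial background.

\section{Existence by penalty approximation}

We write $P=(x,t)$ and $w(P,y)=w(x,y,t)$, and put $Q_\rho(x_0,t_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0]$. The exponent $q>n+2$ is arbitrary. We use the interior $W^{2,1}_q$ and Schauder estimates and the maximum principles for $W^{2,1}_q$ functions from \cite{Li}. The solution is constructed on a longer time interval, so that $T$ is an interior time.

An estimate is called \emph{local} if it holds for $t\ge t_1$ and $|z|\le\bar z$, with a constant that may depend on $t_1>0$ and $\bar z$ but not on the position $x$. The substitution $(x,y)\mapsto(x-x_0,ye^{x_{0,1}})$ preserves $z$ and all our assumptions. Hence we may take $x_0=0$ when proving a local estimate near $x_0$.

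For large $R$, let $\phi_R$ be the mollification of $\phi$ in $x$, at scale $1/R$ and at fixed $z$. On $|x|<R$, $|y|\le R$, consider
\begin{equation}\label{pen}
\cE[w]+J=0,\qquad J=\frac{w-\cM w}{\ep},\qquad
\cM w(P,y)=\min_{|y'|\le R}\{w(P,y')+S\ell(y'-y)\},
\end{equation}
with $w=\phi_R(x,z)$ when $t=0$ or $|x|=R$. This penalty resembles trading at Poisson times, as in \cite{GK}. We fix $\ep=\ep_R\le1/R$ so small that $|\cE[\ell(-z)]|\le|y|/(R\ep)$ on this domain.

\begin{lemma}\label{exist}
Problem \eqref{pen} has a unique continuous solution $w^R$ with $w^R(\cdot,y)\in W^{2,1}_{q,\rm loc}$. It is convex in $y$, and it lies above every subsolution and below every supersolution. Moreover,
\begin{equation}\label{gap}
|w^R-\ell(-z)|\le C_1,
\end{equation}
with $C_1$ independent of $R$ and $\ka$.
\end{lemma}

\begin{proof}
Given a continuous $f$, let $\mathcal Tf$ solve $\cE[w]+(w-\cM f)/\ep=0$ for each $y$, with the prescribed boundary values. For $u=e^w$ the equation reads $u_t-\cL u=u(\cM f-\log u)/\ep$. It has positive constant sub- and supersolutions and obeys the comparison principle, so $\mathcal Tf$ is well defined and continuous.

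The map $\mathcal T$ preserves order, and $\mathcal T(f+c)\le\mathcal Tf+c(1-e^{-t/\ep})$ for constants $c\ge0$. It is therefore a contraction in the supremum norm. If $f$ is convex in $y$, so is $\cM f$. Since $|p|_a^2$ is convex, a convex combination of the solutions at two levels $y$ is then a supersolution at the intermediate level. Thus $\mathcal Tf$ is convex in $y$. Iterating $\mathcal T$ gives all the assertions except \eqref{gap}.

For $k\in[k_-,k_+]$ we have $\cM(-kz)=-kz$ and $\cE[-kz]=k\alpha z-\frac12a_{11}k^2z^2\le C$. So $-kz-C_0-Ct$ is a subsolution, and $\ell(-z)=\max_k(-kz)$. The function $\bar w=\ell(-z)+C_0+|y|/R$ satisfies $\bar w-\cM\bar w\ge|y|/R$, as we see by taking $y'=0$. It is a supersolution by the choice of $\ep$.
\end{proof}

Next we prove a gradient bound by Bernstein's method. Define
\[
\chi(z)=z-\ka\sqrt{1+z^2},\qquad j(z)=\frac{z}{\sqrt{1+z^2}},\qquad \zeta=z\chi'(z)=z(1-\ka j(z)).
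\]
Then $\nabla\chi=\zeta e_1$, $|\zeta|\ge(1-\ka_0)|z|$ and $|\nabla\zeta|+|\cL\chi|+|\nabla\cL\chi|\le C|\zeta|$.

\begin{lemma}\label{bern}
With $C$ independent of $R$ and $\ka$, we have
\begin{equation}\label{grad}
|\nabla w^R+\zeta e_1|\le Ct^{-1/2}\qquad\text{for }|x|\le R-2,\ |y|\le R.
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $R$. Put $\psi=w+\chi(z)$, $p=\nabla\psi$ and $N=|p|$, so that $|\psi|\le C_1+1$. With $z'=y'S$,
\[
\ep J=\max_{y'}\{\psi(P,y)-\psi(P,y')-K\},\qquad
K=\ka\int_z^{z'}\big(\operatorname{sgn}(z'-z)+j(s)\big)\,ds\ge0 .
\]
Differentiating $K$ in $x_1$ adds $sj'(s)$ to the integrand. Since $|sj'|\le1-j^2\le2(1\pm j)$, we get $|\nabla K|\le3K$.

The function $J$ is locally Lipschitz in $x$, so $p(\cdot,y)\in W^{2,1}_{q,\rm loc}$. Let a star denote the value at a maximizing $y'$, and evaluate $K$ there. Then $\ep\nabla J=p-p^*-\nabla K$ at almost every $P$.

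Let $\cP=\partial_t-\cL-\ip{\nabla w}{\nabla\,\cdot\,}$. From $\psi_t-\cL\psi=\frac12|p-\zeta e_1|_a^2-\cL\chi-J$ we obtain
\[
\cP\psi=\tfrac12a_{11}\zeta^2-\tfrac12|p|_a^2-\cL\chi-J,\qquad
|\cP p+\nabla J|\le C(1+N^2+\zeta^2+|D^2\psi|).
\]
Where $N>0$, put $\hat p=p/N$. Then $\cP N=\hat p\cdot\cP p-\frac N2\sum_i|\nabla\hat p_i|_a^2$ and $|D^2\psi|\le|\nabla N|+N|\nabla\hat p|$. Hence
\begin{equation}\label{PN}
\cP N\le C(1+N^2+\zeta^2+|\nabla N|)+\ep^{-1}(N^*-N+3K).
\end{equation}
Let $g(s)=2-e^{-2(s+C_1+1)}$. On the range of $\psi$ we have $1\le g\le2$, $0<c\le g'\le2$ and $g''=-2g'$. Therefore
\begin{equation}\label{Pg}
\cP g(\psi)=g'(\psi)\big(\tfrac12a_{11}\zeta^2+\tfrac12|p|_a^2-\cL\chi-J\big).
\end{equation}

Fix $|x_0|\le R-2$ and $t_1>0$. On $B_1(x_0)\times(t_1,T]$ put
\[
\Lambda=(t-t_1)^{-1/2}+(1-|x-x_0|^2)^{-1}.
\]
Let $M$ be the supremum of $N/(\Lambda g(\psi))$ over this set and $|y|\le R$. Suppose that $M\ge1$. Then the supremum is attained, at $(\bar P,\bar y)$ say. The function $m=M\Lambda$ satisfies $m\ge M$, $|\nabla m|\le Cm^2/M$ and $|m_t|+|D^2m|\le Cm^3/M$. At $(\bar P,\bar y)$ we have $N=mg$ and $|\nabla N|=|\nabla(mg)|\le Cm^2$. So \eqref{PN} and \eqref{Pg} give, for $y=\bar y$ and almost every $P$ near $\bar P$,
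\[
\cP(N-mg)\le\Big(C+\frac{Cm}{M}-cm\Big)(m^2+\zeta^2)
+\frac1\ep\big[N^*-N+3K+mg'(\psi)(\psi-\psi^*-K)\big].
\]
Since $N^*\le mg(\psi^*)$ and $g$ is concave, the square bracket is at most $(mg-N)+(3-mg')K$, and $mg-N\to0$ as $P\to\bar P$. If $M$ exceeds a constant that depends only on the data, it follows that $\cP(N-mg)\le-1$ near $\bar P$. This is impossible at a maximum point. Hence $M\le C$. Take $x=x_0$ and let $t_1\to0$.
\end{proof}

For $w=w^R$, and later for its limit, define
\[
v^\pm=-\frac{\partial_y^\pm w}{S},\qquad \theta=\alpha+\ip{e_1}{\nabla w},\qquad
\cH_yU=U_t-\cL U-\ip{e_1+\nabla w}{\nabla U}-\theta U .
\]
Here $\partial_y^\pm$ are the right and left derivatives, so $v^+\le v^-$. The coefficients of $\cH_y$ are taken at level $y$. The following comparison lemma will be used repeatedly.

\begin{lemma}\label{loc}
There is $C_*$, depending only on $a$ and $\mu$, with the following property. Let $\rho\le1$, $m\ge0$ and $U\in W^{2,1}_q(Q_\rho(P_0))$. Suppose that $U\le m$ and
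\[
\cH_yU\le-C_*m\Big(\rho^{-2}+\rho^{-1}\sup_{Q_\rho(P_0)}|\nabla w(\cdot,y)|\Big)\quad\text{a.e. on }\{U>0\}.
\]
Then $U(P_0)\le0$.
\end{lemma}

\begin{proof}
The function $U-m\rho^{-2}(|x-x_0|^2+t_0-t)$ is nonpositive on the parabolic boundary. For a suitable $C_*$ it is a subsolution of $\cH_y$ wherever it is positive. Apply the maximum principle.
\end{proof}

\begin{lemma}\label{penb}
For large $R$, the functions $w^R(\cdot,y)$ and $v^{R,\pm}(\cdot,y)$ satisfy local $W^{2,1}_q$ bounds independent of $R$. Also $|J(P,y)-J(P,y')|\le C|z-z'|$ locally.
\end{lemma}

\begin{proof}
By convexity and \eqref{gap}, $v=v^{R,\pm}$ is locally bounded. The corresponding one-sided derivative of $-\cM w^R/S$ is the projection of $v$ onto $[k_-,k_+]$. Hence
\[
\partial_y^\pm J=-S\beta_\ep(v),\qquad \beta_\ep(v)=\ep^{-1}\big[(v-k_+)_+-(k_--v)_+\big].
\]
For fixed $R$, the difference quotients of $w^R$ in $y$ solve linear equations with locally bounded coefficients and right-hand sides. Passing to the limit gives $\cH_yv+\beta_\ep(v)=0$.

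By \eqref{grad}, the coefficients of $\cH_y$ are locally bounded uniformly in $R$. For small $\ep$, the function $U=v-k_+-\ep A$ satisfies $\cH_yU\le-A/2+C$ on $\{U>0\}$. Lemma \ref{loc} gives $\beta_\ep(v)\le A$ for a large constant $A$. Likewise $\beta_\ep(v)\ge-A$. This proves the assertions on $v$ and $J$.

Finally, $J=0$ at any level where $[v^{R,+},v^{R,-}]$ meets $[k_-,k_+]$. A minimizer of $w^R+z$ is such a level, and it satisfies $\ka|z|\le2C_1$. Thus $J$ is locally bounded, and the bound on $w^R$ follows.
\end{proof}

We can now pass to the limit.

\begin{theorem}\label{sol}
Along a subsequence, $w^R$ and $\nabla w^R$ converge locally uniformly in $\Omega\times\R$. The limit $w$ is convex in $y$, satisfies \eqref{gap} and \eqref{grad}, and has the following properties.
\begin{itemize}
\item[(a)] $w(\cdot,y)$ satisfies local $W^{2,1}_q$ bounds, and $v^\pm(\cdot,y)$ satisfy local $W^{2,1}_\infty$ bounds. We have $v^+(\cdot,y)\equiv v^-(\cdot,y)$ for $y$ outside a countable set $I$.
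\item[(b)] For every $y$, each of the functions $v=v^\pm(\cdot,y)$ satisfies
\begin{equation}\label{obs}
k_-\le v\le k_+,\qquad \cH_yv\le0\ \text{ a.e. on }\{v>k_-\},\qquad \cH_yv\ge0\ \text{ a.e. on }\{v<k_+\}.
\end{equation}
\item[(c)] Locally, $|\cE[w](\cdot,y)-\cE[w](\cdot,y')|\le C|z-z'|$ a.e. Also $\cE[w](\cdot,y)=0$ a.e. on the open set $\cN_y=\{P: v^-(P,y)>k_-,\ v^+(P,y)<k_+\}$.
\item[(d)] If $x_0$ is regular, then $w(x,y,t)\to\phi(x_0,y_0e^{x_{0,1}})$ as $(x,y,t)\to(x_0,y_0,0)$.
\end{itemize}
\end{theorem}

\begin{proof}
Compactness follows from Lemma \ref{penb}. The difference quotients of $w$ in $y$ inherit the local $W^{2,1}_q$ bounds, and hence so do $v^\pm$. In particular $v^\pm$ are continuous in $P$. Let $I$ be the set of levels at which $w(P,\cdot)$ has a kink for some rational $P$. For $y\notin I$ we have $v^+\equiv v^-$. By convexity, $v^{R,\pm}$ then converge to this function, locally uniformly and weakly in $W^{2,1}_q$. This gives \eqref{obs} for $y\notin I$, and one-sided limits in $y$ give it for $y\in I$.

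On cylinders of a small fixed radius, $v$ touches at most one obstacle. We use the optimal regularity theorem of \cite{FNPP} in the uniformly parabolic case. It states that if $U$ is a strong solution of $\min\{U_t-\mathcal AU-f,\,U\}=0$, where $\mathcal A$ is uniformly elliptic and its coefficients and $f$ are H\"older continuous, then $U_t$ and $D^2U$ are bounded in the interior in terms of these data and $\sup U$. Since $\nabla w$ and $v$ are H\"older continuous, it applies to $k_+-v$ or to $v-k_-$. This completes (a) and (b).

For (c), note that $\cE[w]$ is the weak limit of $-J$. Take $y'<y<y''$ with $y',y''\notin I$. On a compact subset of $\cN_y$ and for large $R$, we have $v^{R,\pm}(\cdot,y')>k_-$ and $v^{R,\pm}(\cdot,y'')<k_+$. So $J(P,\cdot)$ vanishes somewhere in $[y',y'']$, and $0\le J(P,y)\le C(y''-y')$. Let $y''-y'\to0$.

For (d), fix $\delta>0$ and put $\eta=1-e^{-|x-x_0|^2}$. There is $A$ such that $|\phi_R(x,z)-\phi(x_0,z)|\le\delta+A\eta$ for all large $R$. Let $-k$ be a subgradient of $\phi(x_0,\cdot)$ at $z_0=y_0e^{x_{0,1}}$. By (A), $k\in[k_-,k_+]$. For large $A'$ independent of $R$,
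\[
\phi(x_0,z_0)-k(z-z_0)-\delta-A\eta-A't
\]
is a subsolution of \eqref{pen}. This gives the lower limit. For the upper limit, use $\cE[w^R]\le0$ and compare with $\phi(x_0,z_0)+2\delta+A|x-x_0|^2+A't$ on $B_1(x_0)$, for $y$ near $y_0$ and larger $A,A'$.
\end{proof}

From now on $w$ denotes this limit. Proposition \ref{opt} identifies it with the value function, so it does not depend on the subsequence.

\section{Free boundaries and the optimal hedging strategy}

Define the buy and sell boundaries by
\[
b_-(P)=\sup\{y:v^-(P,y)=k_+\},\qquad b_+(P)=\inf\{y:v^+(P,y)=k_-\}.
\]
By convexity, $b_-\le b_+$ and
\begin{equation}\label{char}
v^-(P,y)=k_+\iff y\le b_-(P),\qquad v^+(P,y)=k_-\iff y\ge b_+(P).
\end{equation}

The control problem behind \eqref{VI} is as follows. Let $dX=\mu(X)\,ds+a^{1/2}(X)\,dW$ with $X_0=x$. Let $\Q$ be the equivalent measure under which the drift of $X$ is $\mu-(\alpha/a_{11})ae_1$, so that $S$ is a $\Q$-martingale. A strategy is an adapted right-continuous process $Y$ of finite variation on $[0,t]$ with $Y_{0-}=y$. It is \emph{admissible} if $\E^{\Q}\int_0^t(Y_sS_s)^2ds<\infty$. Put
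\begin{equation}\label{value}
L_s=\int_{[0,s]}S\,(dY+\ka|dY|),\qquad \Xi=e^{L_t+\phi(X_t,Y_tS_t)},\qquad V(x,y,t)=\inf_Y\log\E\,\Xi ,
\end{equation}
where the infimum is over admissible strategies. Our first main result is the following.

\begin{theorem}\label{main}
Assume (A). Then $w=V$, the functions $w_t$, $\nabla w$ and $D^2w$ are continuous in $\Omega\times\R$, and the following hold.
\begin{itemize}
\item[(i)] $b_-$ and $b_+$ are locally Lipschitz in $(x,t)\in\Omega$, and $S|b_\pm|\le Ct^{-1/2}$.
\item[(ii)] $\cE[w]=0$ for $b_-\le y\le b_+$, and $\cE[w]<0$ otherwise.
\item[(iii)] $b_-(x_0,t_0)<b_+(x_0,t_0)$, unless $b_-\equiv b_+\equiv0$ on $\R^n\times(0,t_0]$.
\item[(iv)] The strategy in Table \ref{tab} is admissible and optimal. Every optimal strategy agrees with it before maturity.
\item[(v)] The free boundaries need not be $C^1$, even for constant coefficients.
\end{itemize}
\end{theorem}

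\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}\hline
position & action\\\hline
$y<b_-$ & buy $b_--y$ at once\\\hline
$b_-\le y\le b_+$ & trade only at $b_\pm$, just enough to stay in the band\\\hline
$y>b_+$ & sell $y-b_+$ at once\\\hline
\end{tabular}
\caption{The optimal hedge.}\label{tab}
\end{table}

The theorem follows from the propositions below.

\begin{proposition}\label{band}
We have $S|b_\pm|\le Ct^{-1/2}$, with $C$ independent of $\ka$.
\end{proposition}

\begin{proof}
For $z>0$, \eqref{gap} and convexity give $z(v^+-k_-)\le w(P,0)-w(P,y)-k_-z\le2C_1$. Let $P_0=(0,t_0)$, $\rho=\min\{1,\sqrt{t_0}/2\}$ and $y\ge A/\rho$, with $A$ large. By \eqref{grad}, $|\nabla w|\le Cy$ and $\theta\le-cy$ on $Q_\rho(P_0)$. So $U=v^+-k_-$ satisfies $U\le C/y$, and $\cH_yU\le k_-\theta\le-cy$ on $\{U>0\}$. Since
\[
y^{-1}(\rho^{-2}+\rho^{-1}y)\le2y/A,
\]
Lemma \ref{loc} gives $U(P_0)=0$. Hence $b_+(P_0)\le A/\rho$. The same argument for $k_+-v^-$ gives $b_-(P_0)\ge-A/\rho$.
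\end{proof}

The next lemma shows that the free boundaries inherit the modulus of continuity of $\nabla w$.

\begin{lemma}\label{shift}
Given $t_1>0$, there are $\rho_0$, $\bar z$ and $C$ with the following property. Let $P_0=(0,t_0)$ with $t_0\ge t_1$, let $0<\rho\le\rho_0$, and let $e\in\R^{n+1}$ with $|e|\le\rho_0^2$. Put
\[
\omega=\sup\big\{|\nabla w(P+e,y)-\nabla w(P,y)|:\ P\in Q_\rho(P_0),\ |y|\le\bar z\big\}.
\]
Then $|b_\pm(P_0+e)-b_\pm(P_0)|\le C(\omega+\rho^{-2}|e|)$.
\end{lemma}

\begin{proof}
By Proposition \ref{band} we may choose $\bar z\ge1+|b_\pm|$ near $P_0$. Put $\eta=A(\omega+\rho^{-2}|e|)$, with $A$ to be chosen. Since $b_\pm$ are locally bounded, we may assume $\eta\le1$. Let $y_1=b_-(P_0)$ and $y_2=y_1-\eta$.

For $y\in[y_2,y_1]$, the function $v^-(\cdot,y)$ attains its maximum $k_+$ at $P_0$. So the vector field
\[
\xi_y=v^-(\cdot,y)\,e_1+\nabla v^-(\cdot,y)
\]
equals $k_+e_1$ at $P_0$. By Theorem \ref{sol}(a), we can fix $\rho_0$ so that $v^-(\cdot,y)>k_-$ and $\ip{\xi_y}{\xi_{y_1}}\ge c>0$ on $Q_{\rho_0}(P_0)$, for all these $y$.

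Put $v_1=v^-(\cdot,y_1)$ and $v_2=v^-(\cdot+e,y_2)$. Since $\nabla w(\cdot,y_1)-\nabla w(\cdot,y_2)=-S\int_{y_2}^{y_1}\xi_y\,dy$, we obtain from \eqref{obs} that
\[
\cH_{y_2}v_1=\cH_{y_1}v_1-S\int_{y_2}^{y_1}\ip{\xi_y}{\xi_{y_1}}\,dy\le-c\eta .
\]
On $\{v_1>v_2\}$ we have $v_2<k_+$, so there $v_2$ is a supersolution of the translate of $\cH_{y_2}$. As $v_2$ is bounded in $W^{2,1}_\infty$, this gives $\cH_{y_2}v_2\ge-C(\omega+|e|)$ on that set. By monotonicity in $y$,
\[
v_1-v_2\le v^-(\cdot,y_2)-v^-(\cdot+e,y_2)\le C|e|.
\]
For large $A$, Lemma \ref{loc} yields $v_2(P_0)\ge v_1(P_0)=k_+$. By \eqref{char}, $b_-(P_0+e)\ge b_-(P_0)-\eta$. Exchanging $P_0$ and $P_0+e$ gives the opposite bound.

For $b_+$, take $y_1=b_+(P_0)$ and $y_2=y_1+\eta$, and use $v^+$. Now $\xi_y(P_0)=k_-e_1$ and $\cH_{y_2}v_1\ge c\eta$, and Lemma \ref{loc} applies to $v_2-v_1$.
\end{proof}

In particular $b_\pm$ are locally H\"older continuous. We use this to compute $\cE[w]$. Define
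\[
\cF[f]=\cE[f]+\frac{(\alpha+\ip{e_1}{\nabla f})^2}{2a_{11}} .
\]
A direct calculation shows that
\begin{equation}\label{inv}
\cF[f+cS]=\cF[f]\qquad\text{for every constant }c.
\end{equation}

\begin{proposition}\label{class}
Let $\hat y$ be the projection of $y$ onto $[b_-(P),b_+(P)]$, and put $\hat\theta(P,y)=\theta(P,\hat y)$. Then
\begin{equation}\label{ident}
\cF[w]=\frac{\hat\theta^2}{2a_{11}},\qquad\text{that is,}\qquad \cE[w]=\frac{\hat\theta^2-\theta^2}{2a_{11}} .
\end{equation}
The derivatives $w_t$ and $D^2w$ are continuous and satisfy local bounds, and Theorem \ref{main}(ii) holds.
\end{proposition}

\begin{proof}
Fix $P_0$, $y$ and $\delta>0$, and compute $\hat y$ at $P_0$. There is $y'$ with $|y'-\hat y|\le\delta$ such that $\cF[w](\cdot,y)=\cF[w](\cdot,y')$ a.e. near $P_0$. Indeed, if $y=\hat y$, take $y'=y$. Otherwise take $y'$ strictly on the same side of the band as $y$, and use \eqref{inv} and the continuity of $b_\pm$.

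There is also $y''$ with $|y''-\hat y|\le\delta$ and $P_0\in\cN_{y''}$. We take $y''$ in $(b_-(P_0),b_+(P_0))$ if this interval is nonempty, and $y''=\hat y$ if not. By Theorem \ref{sol}(c),
\[
\cF[w](\cdot,y)=\frac{\theta(\cdot,y'')^2}{2a_{11}}+O(\delta)\quad\text{a.e. near }P_0 .
\]
As $\hat\theta$ is continuous, \eqref{ident} holds a.e. for each $y$. Since $\nabla w$ and $\hat\theta$ are H\"older continuous, the Schauder estimates give local H\"older bounds for $w_t$ and $D^2w$, uniformly in $y$. Joint continuity follows by interpolation.

In the open set $\{y<b_-\}$ we have $v^\pm=k_+$, so \eqref{obs} gives $\theta\ge0$. Hence $\hat\theta\ge0$ and $\theta=\hat\theta+a_{11}k_+S(b_--y)>\hat\theta$ there. Similarly $\theta<\hat\theta\le0$ in $\{y>b_+\}$. This proves (ii).
\end{proof}

\begin{proposition}\label{lip}
The free boundaries are locally Lipschitz in $(x,t)$.
\end{proposition}

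\begin{proof}
For shifts in $x$, combine Lemma \ref{shift} with the bound on $D^2w$.

For shifts in $t$, fix $t_1>0$ and a small $h>0$, and write $\delta_hf=f(\cdot,t+h)-f(\cdot,t)$. For $s\ge t_1$ put
\[
G(s)=\sup\{|\delta_h\nabla w|:\ x\in\R^n,\ y\in\R,\ s\le t\le T\}.
\]
By Proposition \ref{band}, $\delta_h\nabla w$ does not vary with $y$ on $\{z\ge\bar z\}$ or on $\{z\le-\bar z\}$, for a suitable $\bar z$. So the supremum may be restricted to $|z|\le\bar z$, and it is finite.

For $t\ge s+\rho^2$, Lemma \ref{shift} gives $S|\delta_hb_\pm|\le C(G(s)+h\rho^{-2})$. The function $\theta$ is locally Lipschitz in $z$, so \eqref{ident} gives the local bounds
\[
|(\partial_t-\cL)\delta_hw|\le C(G(s)+h\rho^{-2}),\qquad|\delta_hw|\le Ch .
\]
The interior gradient estimate on cylinders of radius $\rho$ now yields
\[
G(s+2\rho^2)\le C_2\rho\,G(s)+C_2h/\rho .
\]
Fix $\bar\rho\le\rho_0$ with $C_2\bar\rho\le1/4$ and $3\bar\rho^2\le t_1$. Put $\rho_i=2^{-i}\bar\rho$, $s_0=2t_1$ and $s_{i+1}=s_i-2\rho_i^2$. Then $s_i\ge t_1$ and
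\[
G(s_i)\le\tfrac14G(s_{i+1})+2^iC_2h/\bar\rho .
\]
Iteration gives $G(2t_1)\le2C_2h/\bar\rho$. One more application of Lemma \ref{shift} completes the proof.
\end{proof}

\begin{proposition}\label{sep}
If $b_-(x_0,t_0)=b_+(x_0,t_0)$, then $b_-\equiv b_+\equiv0$ on $\R^n\times(0,t_0]$.
\end{proposition}

\begin{proof}
Let $y$ be the common value, and put $U=v^-(\cdot,y)/k_+-v^+(\cdot,y)/k_-$. Then $U\le0$ and $U(x_0,t_0)=0$. Near any zero of $U$ we have $v^->k_-$ and $v^+<k_+$, so $\cH_yU\le0$ there. The strong maximum principle and a connectedness argument give $U\equiv0$ on $\R^n\times(0,t_0]$. On this set $v^-\equiv k_+$ and $v^+\equiv k_-$. Hence $b_\pm\equiv y$, and Proposition \ref{band} forces $y=0$.
\end{proof}

Thus the band has positive width unless it is optimal to move to one fixed position and keep it until maturity. In that case \eqref{obs} gives $\theta(\cdot,0)\equiv0$. For $n=1$ and constant coefficients, \eqref{gap} then forces $\alpha=0$ and $\phi(\cdot,0)$ to be constant a.e. So the exception never occurs for the call of \cite{DPZ}.

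We turn to the control problem. Let $f(x,y,t)$ be convex in $y$ with slopes in $[-k_+S,-k_-S]$, and differentiable in $y$ outside a fixed countable set of levels. Suppose that $f$, $f_t$, $\nabla f$ and $D^2f$ are continuous for $t>0$. For $s<t$ put $Z^f_s=\exp(L_s+f(X_s,Y_s,t-s))$. Then
\begin{equation}\label{ito}
\frac{dZ^f}{Z^f_-}=\nabla f\cdot a^{1/2}dW-\cE[f]\,ds+\big[(f_y+S)\,dY^c+\ka S|dY^c|\big]+\big[e^{\Delta(L+f)}-1\big].
\end{equation}
Here $Y^c$ is the continuous part of $Y$, and both square brackets are nonnegative. To justify \eqref{ito}, mollify $f$ in $y$, apply It\^o's formula and pass to the limit. The measure $|dY^c|$ does not charge the times at which $Y$ lies in a given countable set.

\begin{lemma}\label{ver}
Let $f$ be as above, with $\cE[f]\le0$ and $f\le\ell(-z)+C$. Suppose that the upper limit of $f$ at $(x_0,y_0,0)$ is at most $\phi(x_0,y_0e^{x_{0,1}})$, for a.e. $x_0$ and all $y_0$. Then $f\le V$. Moreover, $Z^f$ is a uniformly integrable submartingale for every admissible $Y$ with $\E\,\Xi<\infty$.
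\end{lemma}

\begin{proof}
Let $\tau<t$ be a stopping time, and write $\E_\tau$ for the conditional expectation at $\tau$. For $k=k_\pm$, integration by parts gives
\[
\log\Xi\ge L_\tau-kY_\tau S_\tau-k\int_\tau^tY\,dS-C_0 .
\]
The integral is a $\Q$-martingale, and the Girsanov kernel of $\Q$ is bounded. By Jensen's inequality,
\[
\log\E_\tau\Xi\ge L_\tau+\ell(-Y_\tau S_\tau)-C,\qquad\text{so}\qquad Z^f_\tau\le C\,\E_\tau\Xi .
\]
Hence the local submartingale $Z^f$ is of class (D). Since $X_t$ has a density,
\[
\limsup_{s\uparrow t}Z^f_s\le\exp\big(L_{t-}+\phi(X_t,Y_{t-}S_t)\big)\le\Xi\quad\text{a.s.}
\]
Taking expectations gives $e^{f(x,y,t)}\le\E\,\Xi$.
\end{proof}

\begin{proposition}\label{opt}
We have $w=V$, and Theorem \ref{main}(iv) holds.
\end{proposition}

\begin{proof}
Lemma \ref{ver} gives $w\le V$. Let $t_*\in[0,t]$ be the largest number such that $b_\pm\equiv0$ on $\R^n\times(0,t_*]$. On $[0,t-t_*)$ the barriers $b_\pm(X_s,t-s)$ are continuous and strictly separated. The Skorokhod problem between them has a unique solution $Y$ \cite{BKR}. It is adapted and locally of finite variation, and it is continuous after the initial jump to the band. If $t_*>0$, put $Y=0$ from time $t-t_*$ on.

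We check that $Y$ is admissible. Consider the bounded function $\psi=w+\chi(z)$ along $(X_s,Y_s,t-s)$. Since $\cE[w]=0$ in the band, its drift under $\Q$ is
\[
-\tfrac12|\nabla w|_a^2-\frac{\alpha}{a_{11}}\ip{e_1}{\nabla w}+\tfrac12a_{11}z^2\chi''\le C-\tfrac14|\nabla w|_a^2 .
\]
Also $(w_y+S)\,dY=-\ka S|dY|$. Hence $\psi_s=\psi_0+Cs-A_s+M_s$, where $M$ is a local $\Q$-martingale and
\[
dA\ge\tfrac14|\nabla w|_a^2\,ds+\ka S\big(|dY|+j(z)\,dY\big),\qquad d\langle M\rangle=|\nabla\psi|_a^2\,ds .
\]
Localization gives $\E^\Q A_s\le C$, and It\^o's formula for $\psi^2$ then gives $\E^\Q\langle M\rangle_s\le C$, uniformly in $s$. Since $\zeta e_1=\nabla\psi-\nabla w$, we obtain $\E^\Q\int_0^t(YS)^2ds<\infty$.

When $|Y|$ increases, $j(z)\,dY\ge0$. So the total increase of $|Y|$ is a.s. finite. Its total decrease is at most $|Y_0|$ plus its total increase. Thus $Y$ has finite variation, extends continuously to time $t$, and is admissible.

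By \eqref{ito}, $Z^w$ is a positive local martingale for this strategy. It tends to $\Xi$ by Theorem \ref{sol}(d). Fatou's lemma gives $\E\,\Xi\le e^{w(x,y,t)}$. So $w=V$ and $Y$ is optimal.

For any optimal strategy, the submartingale $Z^w$ has constant expectation. The last three terms in \eqref{ito} must then vanish. By Theorem \ref{main}(ii) and right-continuity, the strategy stays in the band on $[0,t)$. By \eqref{char}, it buys only at $b_-$ and sells only at $b_+$. Hence it solves the same Skorokhod problem.
\end{proof}

Finally we prove (v). The critical time below is familiar from the power utility problem \cite{LL,DY}.

\begin{proposition}
Let $n=1$, let $a$ and $\alpha>0$ be constant, and let $\phi=\ell(-z)$. Suppose that $t_0:=\alpha^{-1}\log(k_+/k_-)<T$. Then $b_-(0,t)=0$ for $t\le t_0$, and $b_-(0,t)\ge c(t-t_0)$ for small $t-t_0>0$.
\end{proposition}

\begin{proof}
Let $t_1<t_0$ and $k\in[k_-e^{\alpha t_1},k_+]$. Lemma \ref{ver} applies to $f=-ke^{\alpha(t-t_1)}z$ for $t\le t_1$, and gives $w\ge-kz$ at time $t_1$. At $y=0$ we have $w=V\le0$. So $v^-=k_+$ and $v^+<k_+$ at $y=0$, which means that $b_-(\cdot,t_1)=0$.

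By \eqref{value}, $w$ depends only on $(z,t)$. Fix a small $y>0$ and put $v=v^-(\cdot,y)$. Then $w_x=-zv$ and $\theta=\alpha-azv$. For large $A$, the function
\[
\underline v=\min\{k_-e^{\alpha t},k_+\}-k_+e^{At}z
\]
satisfies $\cH_y\underline v\le0$ on $\{z<1\}$, where the coefficients are bounded. Moreover $\underline v<k_+$, $\underline v\le0$ at $z=1$, and $\underline v-v\le k_-(e^{\alpha t}-1)$. The maximum principle gives $v\ge\underline v$.

Thus $U=k_+-v$ is at most $Cy$ on $Q_\rho(0,t_0+\rho^2)$, and $\cH_yU\le-k_+\theta\le-\alpha/2$ on $\{U>0\}$. By Lemma \ref{loc}, $U(0,t_0+\rho^2)=0$ whenever $y\le c\rho^2$.
\end{proof}

\section{The free boundaries for small fees}

Now let $\ka\to0$, and let $\phi=\phi^\ka$ satisfy (A) with a fixed $C_0$. We also assume:
\begin{itemize}
\item[(B)] $|\phi^\ka(x,z)-\ell(-z)-\varphi_0(x)|\le C_0\ka$ for some bounded Lipschitz function $\varphi_0$.
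\end{itemize}
In this section all constants are independent of $\ka$.

Let $\varphi$ solve the frictionless problem $\cF[\varphi]=0$, $\varphi(\cdot,0)=\varphi_0$. By the theory of equations with quadratic gradient growth \cite[Chapter V]{LSU} and rescaled interior estimates, $\varphi$ is smooth for $t>0$ and
\begin{equation}\label{fr}
|\varphi|+|\nabla\varphi|\le C,\qquad|D^2\varphi|+|\varphi_t|\le Ct^{-1/2},\qquad|D^3\varphi|+|\nabla\varphi_t|\le Ct^{-1}.
\end{equation}
Define
\[
z^*=\frac{\alpha+\ip{e_1}{\nabla\varphi}}{a_{11}},\qquad y^*=\frac{z^*}{S},\qquad
d=\Big(\frac{3\,|\nabla y^*|_a^2}{2a_{11}S}\Big)^{1/3}.
\]
The function $y^*$ is the frictionless hedge. By \eqref{inv},
\begin{equation}\label{E0}
\cE[\varphi-z]=-\tfrac12a_{11}(z-z^*)^2 .
\end{equation}
Our second main result is the Whalley--Wilmott formula for the exact free boundaries.

\begin{theorem}\label{ww}
Assume (A) and (B). For every $\nu<2/3$,
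\[
b_\pm=y^*\pm\ka^{1/3}d+O(\ka^\nu)\qquad\text{as }\ka\to0,
\]
uniformly on compact subsets of $\{P\in\Omega:d(P)>0\}$. At points where $d=0$, we have $b_\pm=y^*+o(\ka^{1/3})$.
\end{theorem}

We may assume $\nu>1/3$. We begin with a rough estimate of the value function. Its proof uses an explicit band strategy, as in \cite{JS,Bi}.

\begin{lemma}\label{val}
For bounded $z$ and small $\ka$, we have $|w+z-\varphi|\le C\ka^{2/3}|\log\ka|$.
\end{lemma}

\begin{proof}
By \eqref{E0}, Lemma \ref{ver} applies to $\varphi-z-C_0\ka$. This gives the lower bound.

For the upper bound, let $\tilde\varphi$ and $\tilde z$ be $\varphi$ and $z^*$ evaluated at time $\tilde t=t+\ka^2$. Put $\delta=\ka^{1/3}$, and choose a convex $F\in C^2(\R)$ with $F(s)=|s|$ for $|s|\ge1$. Define
\[
f=\tilde\varphi-z+\Theta+A\ka+A\ka^{2/3}\log(\tilde t/\ka^2),\qquad \Theta=\ka\delta F\Big(\frac{z-\tilde z}{\delta}\Big).
\]
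In the band $|z-\tilde z|\le\delta$, the variable $z$ is bounded, and \eqref{fr} gives
\[
|\nabla\Theta|\le C\ka\,\tilde t^{\,-1/2},\qquad|\Theta_t|+|D^2\Theta|\le C\ka^{2/3}\,\tilde t^{\,-1}.
\]
For large $A$, it follows from \eqref{E0} that $\cE[f]\ge0$ in this band. By (B) and \eqref{fr}, also $f\ge\phi^\ka$ there at $t=0$. We have $f_y=-k_+S$ on and below the lower edge of the band, and $f_y=-k_-S$ on and above the upper edge.

Reflection at the two edges is an admissible strategy. By \eqref{ito}, $Z^f$ is a positive supermartingale for it. Fatou's lemma gives $w=V\le f$.
\end{proof}

\begin{lemma}\label{th}
We have the local estimate $\theta=a_{11}S(y^*-y)+O(\ka^\nu)$.
\end{lemma}

\begin{proof}
Choose $\beta\in(0,1)$ with $\nu=2\beta/(2+\beta)$. The constants in \eqref{gap}, \eqref{grad} and Proposition \ref{band} do not depend on $\ka$. So \eqref{ident} gives local $W^{2,1}_q$ bounds for $w$, and local $C^{\beta,\beta/2}$ bounds for $\theta$, that are uniform in $\ka$.

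Put $\rho=\ka^{1/(2+\beta)}$. Suppose that $\theta(P_0,y)\ge A\rho^\beta$, with $A$ large. Then $\theta\ge\frac A2\rho^\beta=\frac A2\ka\rho^{-2}$ on $Q_\rho(P_0)$. The function $U=k_+-v^-$ is at most $2\ka$, and $\cH_yU\le-k_+\theta$ on $\{U>0\}$. Lemma \ref{loc} gives $y\le b_-(P_0)$. In the same way, $\theta(P_0,y)\le-A\rho^\beta$ implies $y\ge b_+(P_0)$. By continuity in $y$, we conclude that $|\hat\theta|\le A\rho^\beta$.

Now \eqref{inv} and \eqref{ident} give $0\le\cF[w+z]\le C\ka^\nu$. Hence $u=w+z-\varphi$ solves a linear parabolic equation with locally bounded drift and right-hand side $O(\ka^\nu)$. By Lemma \ref{val} and the interior gradient estimate, $|\nabla u|\le C\ka^\nu$. Finally, $\theta=a_{11}(z^*-z)+\ip{e_1}{\nabla u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ww}]
Let $\Pi(r)=(3r-r^3)/2$ for $|r|\le1$, and $\Pi(r)=\operatorname{sgn}r$ otherwise. This $C^{1,1}$ function is the derivative of the quartic corrector in \cite{WW}.

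Let $P_0$ lie in a compact subset of $\{d>0\}$. Fix $\rho$, independent of $\ka$ and $P_0$, so that $d\ge c>0$ on $Q_\rho(P_0)$. For $y$ in a large bounded interval, define
\[
\underline v=1+\ka\Pi(r),\qquad r=\frac{y^*-y-A\ka^\nu}{\ka^{1/3}d}.
\]
Where $|r|<1$, we have $\nabla r=\nabla y^*/(\ka^{1/3}d)+O(1)$ and $|r_t|+|D^2r|\le C\ka^{-1/3}$. Since $\Pi''=-3r$, the definition of $d$ and Lemma \ref{th} give
\begin{align*}
\cH_y\underline v&=\frac{3\ka^{1/3}|\nabla y^*|_a^2}{2d^2}\,r-\theta+O(\ka^{2/3})\\
&=a_{11}S\,\ka^{1/3}d\,r-\theta+O(\ka^{2/3})=-a_{11}SA\ka^\nu+O(\ka^\nu).
\end{align*}
The implied constants do not depend on $A$. Almost everywhere on $\{r\ge1\}$,
\[
\cH_y\underline v=-k_+\theta\le-a_{11}SA\ka^\nu+C\ka^\nu .
\]

Let $v=v^\pm(\cdot,y)$ and $U=\underline v-v$, so that $U\le2\ka$. On $\{U>0\}$ we have $r>-1$ and $v<k_+$. For large $A$, it follows that $\cH_yU\le-\ka^\nu$ there. For small $\ka$, Lemma \ref{loc} gives $v(P_0)\ge\underline v(P_0)$. Thus $v^-(P_0,y)=k_+$ if $r(P_0)\ge1$, and $v^+(P_0,y)>k_-$ if $r(P_0)>-1$. By \eqref{char},
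\[
b_\pm(P_0)\ge y^*(P_0)\pm\ka^{1/3}d(P_0)-A\ka^\nu .
\]
Replacing $A$ by $-A$ produces a function $\bar v$ with $\cH_y\bar v\ge\ka^\nu$ on $\{r<1\}$. Lemma \ref{loc}, applied to $v-\bar v$, gives the matching upper bounds.

If $d(P_0)=0$, fix $\delta>0$ and choose $\rho$ so that $d\le\delta/2$ on $Q_\rho(P_0)$. Take $r=(y^*-y)/(\ka^{1/3}\delta)-2$ in the definition of $\underline v$. On $\{r>-1\}$ the same calculation gives
\[
\cH_y\underline v\le a_{11}S\ka^{1/3}(d^3\delta^{-2}-\delta)+O(\ka^\nu)\le-c\,\ka^{1/3}.
\]
Hence $b_-(P_0)\ge y^*(P_0)-3\delta\ka^{1/3}$ for small $\ka$. By symmetry, $b_+(P_0)\le y^*(P_0)+3\delta\ka^{1/3}$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section*{Appendix: Financial background}

All prices are discounted. The stock has mid-price $S=e^{X^1}$, where $X$ is the diffusion of Section 3. The other components of $X$ may drive the volatility, the expected return or the claim. Shares are bought at $(1+\ka)S$ and sold at $(1-\ka)S$. Unequal fees $\lambda_1$ for buying and $\lambda_2$ for selling reduce to this case, with $\ka=(\lambda_1+\lambda_2)/(2+\lambda_1-\lambda_2)$.

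At maturity the investor delivers $D(X_T)$ shares and $H(X_T)$ in cash, and closes the remaining position. She maximizes the expected utility $-e^{-\gamma m}$ of her final wealth $m$. Fix a reference number of shares $N_0$, and write $y=\gamma(N-N_0)$ when she holds $N$ shares. With initial cash $m_0$, her maximal expected utility is $-\exp(-\gamma m_0+V)$. Here $V$ is given by \eqref{value} with
\[
\phi(x,z)=\gamma H(x)+\ell\big(\gamma(D(x)-N_0)S-z\big).
\]
Doubling strategies are excluded by the integrability condition in Section 3, and no solvency constraint is imposed. The dynamic programming equation for $V$ is \eqref{VI}. For $n=1$ and constant coefficients, $e^V$ solves the reduced equation of \cite{DPZ}. The indifference price of the claim is $\gamma^{-1}$ times the difference between the values of $V$ with and without it.

Condition (A) holds if $H$ and $(D-N_0)S$ are bounded and a.e. continuous. Condition (B) holds if, in addition, $\varphi_0=\gamma(H+(D-N_0)S)$ is Lipschitz in $x$. For the writer of a physically settled call with strike $E$,
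\[
N_0=1,\qquad D=\mathbf 1_{\{S>E\}},\qquad H=-E\,\mathbf 1_{\{S>E\}},\qquad \varphi_0=-\gamma\min\{S,E\},
\]
so both conditions hold. With unequal fees the exercise level moves by $O(\ka)$, which affects neither condition. They also hold for the buyer of the call, and for puts and spreads with either kind of settlement. Digital options satisfy (A).

In the original units the frictionless hedge is $N^*=N_0+y^*/\gamma$. Theorem \ref{ww} says that the optimal band is, to leading order, centred at $N^*$ with half-width
\[
\Big(\frac{3\ka S}{2\gamma}\,\frac{d\langle N^*\rangle}{d\langle S\rangle}\Big)^{1/3}.
\]
This is the formula of \cite{KM}. In the Black--Scholes model it becomes $\big(3\ka S(\partial_SN^*)^2/(2\gamma)\big)^{1/3}$, the formula of \cite{WW}.

\end{document}
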